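\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mar}{\operatorname{mar}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp angle in the multilinear local $Tb$ theorem]{The sharp angle of accretivity in the multilinear local $Tb$ theorem}
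\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local $Tb$ theorem for $k$-linear singular integrals and non-doubling measures in which the operator itself, and not its maximal truncation, is tested on one function per cube. The test functions take their values in a compact subset of the sector $|\arg z|<\pi/(2k)$. For every $k\ge2$ this angle is sharp: in any larger sector the theorem fails, already for symmetric kernels on the real line. In particular, accretivity of the test functions is enough in the linear local theorem and in the bilinear global theorem, but not in the bilinear local theorem. The main tool is a nonlinear Cotlar type inequality.
\end{abstract}

\maketitle

\section{Introduction}

A local $Tb$ theorem deduces the boundedness of a singular integral from its action on functions $b_Q$ which may be chosen separately for each cube $Q$. The first such theorem is due to Christ \cite{Ch}, and the linear theory is by now highly developed. See e.g. Nazarov--Treil--Volberg \cite{NTV2} (non-doubling measures), Auscher--Yang \cite{AY} and Lacey--Martikainen \cite{LM} ($L^2$ testing conditions), Hyt\"onen--Nazarov \cite{HN} and Martikainen--Mourgoglou--Tolsa \cite{MMT} (rough test functions), and Merlo--Mourgoglou--Puliatti \cite{MMP} (general kernels and testing measures on metric spaces).

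The last three papers separate the problem into two parts. One part is a theorem whose hypotheses concern the maximal truncation $T_\sharp$. The other is an adapted Cotlar inequality, which derives those hypotheses from testing conditions on $T$. The second part rests on duality. If $R\subset Q$, then $\langle T(1_Rb_Q),b_R\rangle$ can be estimated both through $Tb_Q$ and through $T^*b_R$, and one compares the two results.

Martikainen and Vuorinen \cite{MV} brought these methods to bilinear operators. They proved a non-homogeneous \emph{global} $Tb$ theorem (for Lebesgue measure see Hart \cite{Ha}), and named the poorly understood local theory as one of their motivations. There the duality argument is not available, since nothing is assumed about $T(b_Q,b_R)$. The known local results avoid this difficulty. Grau de la Herr\'an--Hart--Oliveira \cite{GHO} and Hart--Oliveira \cite{HO} test square functions built from $T$. Mirek--Thiele \cite{MT} treat perfect dyadic forms, and test them on mixed tuples of functions attached to nested cubes.

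We consider the direct question: does testing $T$ and its adjoints on $(b_Q,\dots,b_Q)$ suffice? The answer depends on the argument of the complex numbers $b_Q(x)$, and the critical angle is $\pi/(2k)$. In other words, what one needs is the accretivity of all the powers $b_Q,b_Q^2,\dots,b_Q^k$.

\subsection*{Definitions and the main theorems}
Let $m>0$, and let $\mu$ be a Radon measure of order $m$ on $\R^n$, that is, $\mu(B(x,r))\le C_\mu r^m$ for all balls. For $\bx=(x_0,\dots,x_k)\in(\R^n)^{k+1}$ put $d(\bx)=\max_{i,j}|x_i-x_j|$. A function $K$ on $\{d>0\}$ is a \emph{standard $k$-linear kernel} if, for some $\alpha\in(0,1]$,
$$
|K(\bx)|\le \frac{C_K}{d(\bx)^{km}},\qquad |K(\bx)-K(\bx')|\le C_K\frac{|x_j-x_j'|^\alpha}{d(\bx)^{km+\alpha}}
$$
whenever $\bx'$ differs from $\bx$ only in the $j$th entry and $|x_j-x_j'|\le d(\bx)/4$. We call $K$ \emph{symmetric} if it is invariant under all permutations of $x_0,\dots,x_k$. Set
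$$
T_\varepsilon(g_1,\dots,g_k)(x_0)=\int_{\max_i|x_0-x_i|>\varepsilon}K(\bx)\prod_{i=1}^k g_i(x_i)\,d\mu(x_i)
$$
and $T_\sharp=\sup_{\varepsilon>0}|T_\varepsilon|$. The kernel of the adjoint $T^{j*}$ is obtained by interchanging $x_0$ and $x_j$, and $T^{0*}=T$. We abbreviate
$$
T_\varepsilon[f]=T_\varepsilon(f,\dots,f),\qquad \Sigma_\theta=\{z\in\C\setminus\{0\}\colon |\arg z|<\theta\}.
$$
A cube $Q$ has $t_0$-small boundary if $\mu(\{x\in 2Q\colon \dist(x,\partial Q)\le\tau\ell(Q)\})\le t_0\tau\mu(2Q)$ for all $\tau>0$. Functions defined on a subset of $\R^n$ are extended by zero.

\begin{theorem}\label{thm:main}
Let $\mu$ be of order $m$ and let $K$ be a standard $k$-linear kernel. Let $\Omega\subset\Sigma_{\pi/(2k)}$ be compact, let $s>0$, and let $t_0$ be a large dimensional constant. Suppose that for every cube $Q$ with $t_0$-small boundary there is a measurable $b_Q\colon Q\to\Omega$ such that
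\begin{equation}\label{eq:test}
\sup_{\varepsilon,\lambda>0}\lambda^s\mu(\{x\in Q\colon |T^{j*}_\varepsilon[b_Q](x)|>\lambda\})\le C_{\mathrm{test}}\,\mu(2Q),\qquad j=0,\dots,k.
\end{equation}
Then
$$
\sup_{\varepsilon>0}\|T_\varepsilon\|_{L^{p_1}(\mu)\times\dots\times L^{p_k}(\mu)\to L^r(\mu)}\lesssim1
$$
whenever $1<p_i\le\infty$, $1<r<\infty$ and $\sum_i1/p_i=1/r$. If $k=2$, then $T_\sharp$ is bounded for all $1<p_1,p_2<\infty$, including the range $1/2<r\le1$.
\end{theorem}

No weak boundedness property is assumed. The hypothesis is also necessary, as one sees by taking $b_Q=1_Q$. The second theorem says that the sector cannot be enlarged.

\begin{theorem}\label{thm:sharp}
Let $k\ge2$ and $\theta>\pi/(2k)$, and let $\mu$ be Lebesgue measure on $\R$. There are a symmetric standard $k$-linear kernel with $m=\alpha=1$, a compact set $\Omega\subset\Sigma_\theta$, and functions $b_Q\colon Q\to\Omega$, one for each bounded interval $Q$, such that
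$$
\sup_Q\sup_{\varepsilon>0}\frac1{|Q|}\int_Q|T_\varepsilon[b_Q]|^s\,dx<\infty\qquad\text{for every }0<s<\infty,
$$
but the operators $T_\varepsilon\colon L^{p_1}\times\dots\times L^{p_k}\to L^r$ are not uniformly bounded for any exponents with $\sum_i1/p_i=1/r$.
\end{theorem}

Thus, for $k\ge2$, the local $Tb$ theorem holds for all compact subsets of $\Sigma_\theta$ if and only if $\theta\le\pi/(2k)$. Taking $k=2$ and $\theta=\pi/2$, we see that \cite[Corollary 1.2]{MV} becomes false when its accretive functions are allowed to depend on the cube. For $k=1$ no condition on the argument is needed at all \cite{Ch,LM}.

\subsection*{The structure of the proof}
\begin{enumerate}
\item \emph{Prove a Cotlar type inequality in a martingale model.} The model operator is $f\mapsto\sum_ta_t(E_tf)^k$. In Section \ref{sec:cotlar} we compare its action on two different test functions by means of a convex function, which takes the place of duality. This is the only step where the angle matters. Proving martingale inequalities with special convex functions is Burkholder's method \cite{Bu}.

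\item \emph{Expand the kernel along a filtration.} This is Section \ref{sec:cells}. We use the doubling cubes of David--Mattila \cite{DM}, which were used as a filtration by Conde-Alonso--Parcet \cite{CP}. The expansion is in the spirit of Beylkin--Coifman--Rokhlin \cite{BCR}.

\item \emph{Reduce to the model.} In Section \ref{sec:model} we show that a symmetric operator equals the model up to a bounded error. The idea of splitting off a perfect part is that of Auscher--Yang \cite{AY}. We also control the differences of the adjoints and prove a $T1$ theorem for our filtration. The latter uses the device of freezing bounded entries from Christ--Journ\'e \cite{CJ}.

\item \emph{Combine the estimates.} Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

\item \emph{Construct the counterexample.} We do this for martingales in Section \ref{sec:game}, using a doubling strategy in the gambler's sense. In Section \ref{sec:line} we move the example to the line with widely separated scales, as in Bourgain's transference argument \cite{Bo}.
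\end{enumerate}

\subsection*{Additional notation}
Implicit constants may depend on $k,n,m,\alpha,C_K,C_\mu,\Omega$, the testing constants and the exponents. For a set $P$ we write
$$
\langle f\rangle_P=\frac1{\mu(P)}\int_Pf\,d\mu,\qquad \|f\|_{p,P}=\langle|f|^p\rangle_P^{1/p}.
$$
All filtrations $(\calF_t)_{t\ge0}$ are generated by countable partitions, and $E_t$ is the conditional expectation. For a function $f$ we put
$$
f_t=E_tf,\qquad \Delta_tf=f_t-f_{t-1},\qquad Sf=\Big(\sum_{t\ge1}|\Delta_tf|^2\Big)^{1/2}.
$$
We use the inequalities of Doob and Burkholder for $1<p<\infty$. In particular, on a probability space $\|Sf\|_p\lesssim_p\|f\|_\infty$.

\section{Adapted Cotlar type inequality for martingales}\label{sec:cotlar}

In Sections \ref{sec:cotlar}--\ref{sec:main} the compact set $\Omega\subset\Sigma_{\pi/(2k)}$ is fixed. We replace it by its convex hull, so that averages of $\Omega$-valued functions are again $\Omega$-valued.

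\begin{lemma}\label{lem:convex}
There are $q>2$ and a continuous function $\Phi\colon\Omega^2\to(0,\infty)$ such that, for all $A,B\in\C$, the function
$$
\calB(A,B;z,w)=\Big|\frac A{z^k}-\frac B{w^k}\Big|^q\Phi(z,w)
$$
is convex in $(z,w)\in\Omega^2$.
\end{lemma}

\begin{proof}
Choose $\kappa>k$ with $\kappa|\arg z|<\pi/2$ on $\Omega$. Define
$$
g(z)=|z|\cos(\kappa\arg z),\qquad G=\sqrt{g(z)g(w)},\qquad X=\Big(\frac A{z^k}-\frac B{w^k}\Big)z^{\frac{k+1}2}w^{\frac{k+1}2}.
$$
We show that $\calB=|X|^qG^{1-q}$ is convex for large $q$. Let $(z,w)$ move along a line with constant velocity, and put $u=z'/z$ and $v=w'/w$.

A direct computation gives $(z^pw^{1-p})''=p(p-1)(u-v)^2z^pw^{1-p}$. The two terms of $X$ are of this form with $p=(1\mp k)/2$, and in both cases $p(p-1)=(k^2-1)/4$. Hence $X''=\frac{k^2-1}4(u-v)^2X$. At points where $X\ne0$ it follows that
$$
\frac{|X|''}{|X|}\ge\Re\frac{X''}X\ge-\frac{k^2-1}4\big(\Im(u-v)\big)^2.
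$$

For a function of the form $|z|\phi(\arg z)$ the second derivative along the line is $|z|(\phi+\phi'')(\Im u)^2$. Thus $g(z)''=-(\kappa^2-1)(\Im u)^2g(z)$. The geometric mean is concave, and so
$$
\frac{G''}G\le-\frac{\kappa^2-1}2\big((\Im u)^2+(\Im v)^2\big)\le-\frac{\kappa^2-1}4\big(\Im(u-v)\big)^2.
$$

Finally, $(x,y)\mapsto x^qy^{1-q}$ is convex on $(0,\infty)^2$. Therefore
$$
\frac{\calB''}{\calB}\ge q\frac{|X|''}{|X|}-(q-1)\frac{G''}G\ge\frac{(q-1)(\kappa^2-1)-q(k^2-1)}4\big(\Im(u-v)\big)^2,
$$
which is non-negative for large $q$. Since $q>2$, the function $\calB$ is $C^2$, and $\calB''=0$ where $X=0$.
\end{proof}

For the rest of this section we work on a probability space. We are given an adapted sequence $(a_t)_{t\ge1}$ with $|a_t|\lesssim1$, and we put $V_t=\sum_{u\le t}a_u$. We assume that $\sum_t\|a_t\|_\infty<\infty$, but no constant will depend on the value of this sum. The following is the Cotlar type inequality.

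\begin{proposition}\label{prop:cotlar}
Let $f$ and $h$ be $\Omega$-valued, and let $Z_t=\sum_{u\le t}a_uf_u^k$. Then for every $t$
$$
|Z_t|^q\lesssim E_t|Z_\infty|^q+E_t\Big|\sum_{u>t}a_uh_u^k\Big|^q.
$$
\end{proposition}

\begin{proof}
For $u\ge t$ put $Y_u=\sum_{t<v\le u}a_vh_v^k$ and $\calB_u=\calB(Z_u,Y_u;f_u,h_u)$. If $u>t$, the coefficient $a_u$ cancels in the difference
$$
\frac{Z_u}{f_u^k}-\frac{Y_u}{h_u^k}=\frac{Z_{u-1}}{f_u^k}-\frac{Y_{u-1}}{h_u^k}.
$$
So $\calB_u=\calB(Z_{u-1},Y_{u-1};f_u,h_u)$. By Lemma \ref{lem:convex} and Jensen's inequality, $(\calB_u)_{u\ge t}$ is a bounded submartingale. It remains to note that $\calB_t\gtrsim|Z_t|^q$ and $\calB_u\lesssim|Z_u|^q+|Y_u|^q$.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $f$ be $\Omega$-valued, let $\varphi(z)=z^k$ or $\varphi(z)=z^{-k}$, and let $(Y_t)$ be adapted with $Y_0=0$. Put $Y^*=\sup_t|Y_t|$. For $1<p<\infty$ we have
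$$
\Big\|\sup_t\Big|\sum_{u\le t}\varphi(f_u)(Y_u-Y_{u-1})\Big|\Big\|_p\lesssim_p\|Y^*\|_{2p}.
$$
\end{lemma}

\begin{proof}
By summation by parts and Taylor's formula the sum equals
$$
\varphi(f_t)Y_t-\sum_{u\le t}Y_{u-1}\varphi'(f_{u-1})\Delta_uf+O\big(Y^*(Sf)^2\big).
$$
The middle term is a martingale whose square function is $O(Y^*Sf)$. Now use the inequalities of Doob, Burkholder and H\"older.
\end{proof}

We can now prove the local $Tb$ theorem in the model.

\begin{proposition}\label{prop:model}
Suppose that for every $\eta>0$ there is $C_\eta$ with the following property. For every $t$ there is an $\Omega$-valued $f$ such that
\begin{equation}\label{eq:modeltest}
\bbP\Big(\Big|\sum_{u>t}a_uf_u^k\Big|>C_\eta\,\Big|\,\calF_t\Big)\le\eta.
\end{equation}
Then $E_t|V_\infty-V_t|^2\lesssim1$ for all $t$, with a bound depending on the numbers $C_\eta$.
\end{proposition}

\begin{proof}
Let $N<\infty$ be the best constant in $E_t\sup_{u\ge t}|V_u-V_t|^2\le N^2$. Starting from any stopping time, the conditional probability that $V$ ever moves by more than $2N$ is at most $1/4$. The jumps of $V$ are $O(1)$, so iteration gives the John--Nirenberg bound
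$$
E_t\sup_{u\ge t}|V_u-V_t|^p\lesssim_p(1+N)^p.
$$
We apply Lemma \ref{lem:parts} on each atom of $\calF_t$, with $Y_u=V_u-V_t$. For $f$ as in \eqref{eq:modeltest} this gives $E_t|\sum_{u>t}a_uf_u^k|^{4q}\lesssim(1+N)^{4q}$. By H\"older's inequality,
\begin{equation}\label{eq:improved}
\Big(E_t\Big|\sum_{u>t}a_uf_u^k\Big|^{2q}\Big)^{1/(2q)}\le C_\eta+C\eta^{1/(4q)}(1+N)=:\mathcal E.
\end{equation}

Fix $t$ and the corresponding $f$. We work on an atom of $\calF_t$ and put $Z_u=\sum_{t<v\le u}a_vf_v^k$. At each time $u\ge t$ we apply Proposition \ref{prop:cotlar}, taking for $h$ the test function which belongs to time $u$. By \eqref{eq:improved} we get $|Z_u|^q\lesssim E_u|Z_\infty|^q+\mathcal E^q$. Doob's inequality in $L^2$ then shows that $\|\sup_u|Z_u|\|_{2q}\lesssim\mathcal E$.

Since $V_u-V_t=\sum_{t<v\le u}f_v^{-k}(Z_v-Z_{v-1})$, Lemma \ref{lem:parts} with $p=2$ gives $N\lesssim\mathcal E$. The implicit constant is independent of $\eta$. For small $\eta$ we can therefore absorb the term containing $N$.
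\end{proof}

\section{Cells and the expansion of the kernel}\label{sec:cells}

We may assume that $\mu\ne0$, so that $m\le n$. Let $W$ be the support of $\mu$.

\begin{lemma}\label{lem:cells}
For every bounded set $E$ there is a countable tree of Borel subsets of $W$ of positive measure, called cells, whose root $P_0$ contains $\mu$-almost all of $E$. The children of a cell partition it up to a null set, and $\widehat P$ denotes the parent of $P$. Each cell has a size $r_P\ge\diam P$, with $r_P\le r_{\widehat P}/2$. For a dimensional $\beta>0$ we have
\begin{gather}
\mu(\{x\colon\dist(x,P)\le r_P\})\lesssim\mu(P),\label{eq:D1}\\
\mu(\{x\in P\colon\dist(x,W\setminus P)\le\tau r_P\})\lesssim\tau^\beta\mu(P),\qquad\tau>0,\label{eq:D2}\\
\int_{r_P}^{r_{\widehat P}}\frac{\mu(B(x,r))}{r^m}\frac{dr}r\lesssim1,\qquad x\in P,\ P\ne P_0.\label{eq:D3}
\end{gather}
\end{lemma}

\begin{proof}
We recall \cite[Theorem 3.2, Lemmas 5.28 and 5.31]{DM}. For suitable dimensional constants $A_0>5000C_0$ and $\beta>0$, the support $W'$ of a compactly supported Radon measure $\sigma$ has nested Borel partitions $\mathcal D_i$, $i\ge0$, with the following properties.
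\begin{itemize}
\item Each $S\in\mathcal D_i$ has a ball $B(S)$ of radius $r(S)\in[A_0^{-i},C_0A_0^{-i}]$, centred in $W'$, with $W'\cap B(S)\subset S\subset28B(S)$. The balls $5B(S)$, $S\in\mathcal D_i$, are disjoint.
\item $\sigma(\{x\in S\colon\dist(x,W'\setminus S)\le\tau r(S)\})\lesssim\tau^\beta\sigma(90B(S))$.
\item Call $S$ doubling if $\sigma(100B(S))\le C_0\sigma(B(S))$. Every $S$ is covered, up to a null set, by the doubling sets contained in it.
\item If $S\in\mathcal D_i$ lies below $S'\in\mathcal D_{i'}$ and no set strictly between them is doubling, then $\sigma(100B(S))\le A_0^{-10n(i-i'-1)}\sigma(100B(S'))$.
\end{itemize}

By the growth condition there is a ball $B\supset E$, of radius $r_B$, with $0<\mu(5B)\le5^{m+1}\mu(B)$. We take $\sigma=\mu\lfloor3B$ and dilate so that the radii in $\mathcal D_0$ lie between $r_B/(1000C_0)$ and $r_B/1000$. Let $P_0$ be the union of the sets in $\mathcal D_0$ which meet $B$, and let $r_{P_0}=3r_B$. The other cells are the doubling sets $P\subset P_0$, ordered as in the lattice, with $r_P=56r(P)$.

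Now \eqref{eq:D1} and \eqref{eq:D2} follow from the first two properties and from doubling. For $P_0$ we use the doubling of $B$. By the last property, the densities $\mu(100B(S))/r(S)^m$ of the sets $S$ between $\widehat P$ and $P$ are dominated by a geometric series. This gives \eqref{eq:D3}.
\end{proof}

In the rest of this section and in the next one, the tree is fixed and all integrals are taken with respect to $\mu\lfloor P_0$. The kernel $K$ is standard and \emph{bounded}, and $T$ denotes the integral operator without truncation. No constant will depend on $\|K\|_\infty$. Notice that the cells below a given cell $P$ form a tree with the same properties.

For a cell $P$ put
$$
\vartheta_P(x)=1+\log_+\frac{r_P}{\dist(x,W\setminus P)}.
$$
By \eqref{eq:D2} we have $\|\vartheta_P\|_{2,P}\lesssim1$. The region $r<\max_i|x-x_i|\le2r$ contributes at most
\begin{equation}\label{eq:shell}
C\prod_{i=1}^k\frac1{r^m}\int_{B(x,2r)}|g_i|\,d\mu
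\end{equation}
to $T(g_1,\dots,g_k)(x)$. Suppose that $|g_i|\lesssim1$ and that at least one $g_i$ vanishes outside $P$. Summing \eqref{eq:shell} over the dyadic numbers $r\gtrsim\dist(x,W\setminus P)$, we get
\begin{equation}\label{eq:local}
T(g_1,\dots,g_k)=T(1_Pg_1,\dots,1_Pg_k)+O(\vartheta_P)\qquad\text{on }P.
\end{equation}

\subsection*{The expansion}
Let $\ell_t=2^{-t}r_{P_0}$. The atoms of $\calF_t$ are the maximal cells with $r_P\le\ell_t$. From one time to the next an atom either remains an atom or is replaced by its children. Every cell is an atom at some time.

Fix a Lipschitz function $\psi$ with $1_{[2,\infty)}\le\psi\le1_{(1,\infty)}$, and put $K_t=K\psi(d/\ell_t)$. Let $\bar K_t$ be the result of applying $E_t$ to $K_t$ in all $k+1$ variables, and let $H_t=\bar K_t-\bar K_{t-1}$. We use the size condition where $d\lesssim\ell_t$ and the H\"older condition elsewhere, and obtain
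\begin{equation}\label{eq:H}
|H_t(\bx)|\lesssim\frac{\ell_t^\alpha}{(\ell_t+d(\bx))^{km+\alpha}}.
\end{equation}
We have $\bar K_0=0$, and $\bar K_t\to K$ boundedly almost everywhere. Hence, for bounded functions,
\begin{equation}\label{eq:expansion}
\int K(\bx)\prod_{j=0}^kg_j(x_j)=\sum_{t\ge1}\int H_t(\bx)\prod_{j=0}^kE_tg_j(x_j).
\end{equation}

Let $a_t^j(x_j)$ be the integral of $H_t$ over all the variables except $x_j$, and let $V_t^j=\sum_{u\le t}a_u^j$. These sequences are adapted, $|a^j_t|\lesssim1$ and $V^j_\infty=T^{j*}[1]$. Using $|H_t|\le2\|K\|_\infty$ where $d\le2^{t/2}\ell_t$, and \eqref{eq:H} elsewhere, we also see that $\sum_t\|a_t^j\|_\infty<\infty$.

We claim that
\begin{equation}\label{eq:V}
V^j_\infty-V^j_t=T^{j*}[1_P]+O(\vartheta_P)\qquad\text{on each atom $P$ of }\calF_t.
\end{equation}
It is enough to take $j=0$ and $t\ge1$. The function $x\mapsto\int K_t(x,\cdot)$ has oscillation $O(1)$ on $P$, and its average is $V^0_t$. So the left hand side is $\int(K-K_t)(x,\cdot)+O(1)$. The part of this integral where all the variables lie in $P$ is $T[1_P](x)$. In the remaining part $\dist(x,W\setminus P)\le\max_i|x-x_i|\le2\ell_t<2r_{\widehat P}$. By \eqref{eq:shell} and \eqref{eq:D3} that part is $O(\vartheta_P(x))$.

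\subsection*{An auxiliary estimate}
All the error terms will be controlled by one lemma. For $P\ne P_0$ write $\Delta_Pf=\langle f\rangle_P-\langle f\rangle_{\widehat P}$. Let $\calC_t(x,y)$ consist of the cells $P$ which satisfy $r_{\widehat P}>\ell_t$ and contain exactly one of $x,y$. The edges $P\widehat P$ with $P\in\calC_t(x,y)$ form the path in the tree between the $\calF_t$-atoms of $x$ and $y$. Define
$$
\var_tf(\bx)=\sum_{i=1}^k\sum_{P\in\calC_t(x_0,x_i)}|\Delta_Pf|.
$$
The average of $f$ over any cell on these paths differs from $f_t(x_0)$ by at most $\var_tf(\bx)$.

\begin{lemma}\label{lem:var}
We have $\sum_t\int|H_t|(\var_tf)^2\lesssim\int|f-\langle f\rangle_{P_0}|^2$.
\end{lemma}

\begin{proof}
Fix $i$, and write $x=x_0$, $y=x_i$ and $\rho=|x-y|$. Integrating \eqref{eq:H} over the other variables leaves $C\ell_t^\alpha(\ell_t+\rho)^{-m-\alpha}$. Put $\gamma=\min(\alpha,\beta)/2$ and
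$$
\omega_P=\max(r_P/\rho,\,1,\,\rho/r_{\widehat P})^\gamma.
$$
Sizes decrease geometrically along a chain of cells, so $\sum_{P\in\calC_t(x,y)}\omega_P^{-1}\lesssim1$. We also have
$$
\sum_{t\colon\ell_t<r_{\widehat P}}\frac{\ell_t^\alpha}{(\ell_t+\rho)^{m+\alpha}}\lesssim\frac{\min(1,r_{\widehat P}/\rho)^\alpha}{\rho^m}.
$$
By the Cauchy--Schwarz inequality and the symmetry between $x$ and $y$, the sum to be estimated is at most a constant times
$$
\sum_{P\ne P_0}|\Delta_Pf|^2\int_P\int_{P_0\setminus P}\omega_P\frac{\min(1,r_{\widehat P}/\rho)^\alpha}{\rho^m}\,d\mu(y)\,d\mu(x).
$$
In the inner integral the range $\rho>r_{\widehat P}$ gives $O(1)$, because $\gamma<\alpha$. The range $r_P<\rho\le r_{\widehat P}$ gives $O(1)$ by \eqref{eq:D3}. The range $\rho\le r_P$ gives $O((r_P/\dist(x,W\setminus P))^\gamma)$, and the integral of this over $P$ is $O(\mu(P))$ by \eqref{eq:D2}. We are left with $\sum_P|\Delta_Pf|^2\mu(P)$, and the lemma follows from orthogonality.
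\end{proof}

\section{Reduction to the martingale model}\label{sec:model}

We draw three conclusions from Lemma \ref{lem:var}.

\subsection*{Symmetric kernels}
For a symmetric kernel, $H_t$ is symmetric and $a_t=a_t^j$ does not depend on $j$.

\begin{lemma}\label{lem:sym}
Let $K$ be symmetric, let $P$ be an atom of $\calF_t$, and let $|f|\lesssim1_P$. Then
$$
\Big\|T[f]-\sum_{u>t}a_uf_u^k\Big\|_{1,P}\lesssim1.
$$
\end{lemma}

\begin{proof}
Let $c=\langle f\rangle_P$ and $F=f+c1_{P_0\setminus P}$, and take $|h|\le1_P$. By \eqref{eq:expansion},
$$
\int h\Big(T[F]-\sum_{u\ge1}a_uF_u^k\Big)=\sum_u\int H_u(\bx)h_u(x_0)\Big(\prod_{i=1}^kF_u(x_i)-F_u(x_0)^k\Big).
$$
The last bracket equals $\sum_iF_u(x_0)^{k-1}(F_u(x_i)-F_u(x_0))+O((\var_uF)^2)$. Since $H_u$ is invariant under the exchange of $x_0$ and $x_i$, the contribution of the $i$th term is
$$
\frac12\int H_u(\bx)\big(h_uF_u^{k-1}(x_0)-h_uF_u^{k-1}(x_i)\big)\big(F_u(x_i)-F_u(x_0)\big).
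$$
So the whole expression is bounded by
$$
C\sum_u\int|H_u|(\var_uh+\var_uF)\var_uF\lesssim\mu(P).
$$
Here we used Lemma \ref{lem:var} and the fact that $h$ and $F-c$ vanish outside $P$. Moreover, $F_u=c$ for $u\le t$. We have shown that
$$
\Big\|T[F]-c^kV_t-\sum_{u>t}a_uf_u^k\Big\|_{1,P}\lesssim1.
$$

The difference $T[F]-c^kT[1]$ is a sum of $k$ terms, each with one entry equal to $F-c$. By \eqref{eq:local} it equals $T[f]-c^kT[1_P]+O(\vartheta_P)$ on $P$. Together with \eqref{eq:V} this gives $T[F]-c^kV_t=T[f]+O(\vartheta_P)$ on $P$.
\end{proof}

\subsection*{Differences of adjoints}
Here only the accretivity of $f$ is used.

\begin{lemma}\label{lem:anti}
For every cell $P$, every $f\colon P\to\Omega$ and every $j$,
$$
\|T[1_P]-T^{j*}[1_P]\|_{2,P}\lesssim1+\|T[f]-T^{j*}[f]\|_{3,P}.
$$
\end{lemma}

\begin{proof}
We take $P$ as the root of the tree. Let $\chi$ be bounded and measurable with respect to some $\calF_t$, with $\|\chi\|_{2,P}\le1$. Such functions are dense in the unit ball of $L^2(P)$. Define
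$$
\Psi_t=\sum_{u\le t}\frac{\Delta_u\chi}{f_{u-1}^kf_u},\qquad h=f\Psi_\infty.
$$
The sequence $f_t\Psi_t$ has increments $\Psi_{t-1}\Delta_tf+f_{t-1}^{-k}\Delta_t\chi$. It is therefore a bounded martingale, and $h_t=f_t\Psi_t$. Since $\Psi_\infty=\sum_uf_{u-1}^{-k-1}\Delta_u\chi+O(S\chi\,Sf)$, we have $\|h\|_{3/2,P}\lesssim1$. By \eqref{eq:expansion},
$$
\int h\,(T[f]-T^{j*}[f])=\sum_t\int H_t(\bx)\big(\Psi_t(x_0)-\Psi_t(x_j)\big)\prod_{i=0}^kf_t(x_i).
$$
Now
$$
\Psi_t(x_0)-\Psi_t(x_j)=\sum_{R\in\calC_t(x_0,x_j)}\pm\frac{\Delta_R\chi}{\langle f\rangle_{\widehat R}^k\langle f\rangle_R},
$$
with the plus sign when $x_0\in R$. Each denominator differs from $\prod_if_t(x_i)$ by $O(\var_tf)$. Hence
$$
\big(\Psi_t(x_0)-\Psi_t(x_j)\big)\prod_{i=0}^kf_t(x_i)=\chi_t(x_0)-\chi_t(x_j)+O(\var_tf\,\var_t\chi).
$$
Using \eqref{eq:expansion} again and then Lemma \ref{lem:var}, we arrive at
$$
\int h\,(T[f]-T^{j*}[f])=\int\chi\,(T[1_P]-T^{j*}[1_P])+O(\mu(P)).
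$$
The claim follows by duality.
\end{proof}

\subsection*{A $T1$ theorem on cells}
The next lemma is a variant of the non-homogeneous $T1$ theorems in \cite{NTV3,MV}. We prove it because we need to test on cells, and for all $k$.

\begin{lemma}\label{lem:T1}
Let $N=\sup_{P,j}\|T^{j*}[1_P]\|_{2,P}$. For $1<p<\infty$ and all $i,j$,
$$
\|T^{j*}(g_1,\dots,g_k)\|_{L^p(P_0)}\lesssim_p(1+N)\|g_i\|_{L^p(P_0)}\prod_{l\ne i}\|g_l\|_\infty.
$$
\end{lemma}

\begin{proof}
Dividing $K$ by $1+N$, we may assume that $N\le1$.

First let $k=1$ and $p=2$. For bounded $f,h$ put $\Pi_t=\sum_{u\le t}h_{u-1}\Delta_uf$ and $\Pi'_t=\sum_{u\le t}f_{u-1}\Delta_uh$. Summing along the path as in the previous proof, we get
$$
h_t(x_0)f_t(x_1)=h_t(x_0)f_t(x_0)+\Pi_t(x_1)-\Pi_t(x_0)+O(\var_th\,\var_tf).
$$
We also have $h_tf_t-\Pi_t=h_0f_0+\Pi_t'+\sum_{u\le t}\Delta_uh\,\Delta_uf$. By \eqref{eq:expansion} and Lemma \ref{lem:var},
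\begin{align*}
\int h\,Tf={}&\int V^1_\infty\Pi_\infty+\int V^0_\infty(h_0f_0+\Pi'_\infty)\\
&+\sum_u\int(V^0_\infty-V^0_{u-1})\Delta_uh\,\Delta_uf+O(\|f\|_2\|h\|_2).
\end{align*}
By \eqref{eq:V} we have $E_t|V^j_\infty-V^j_t|^2\lesssim1$. Thus $E_0V^0_\infty$ and $E_u(V^0_\infty-V^0_{u-1})$ are $O(1)$, which controls the term with $h_0f_0$ and the last sum. The function $M=V^1_\infty$ satisfies $E_t\sum_{u>t}|\Delta_uM|^2\lesssim1$. The martingale Carleson embedding theorem therefore gives
$$
\Big|\int M\Pi_\infty\Big|\le\|f\|_2\Big(\sum_u\int|h_{u-1}|^2|\Delta_uM|^2\Big)^{1/2}\lesssim\|f\|_2\|h\|_2.
$$
The term with $\Pi'_\infty$ is handled in the same way.

Now let $k\ge2$. We keep two variables of $K$ and integrate the others against functions bounded by $1$. This produces a bounded standard linear kernel, and we call its operator $L$. We prove that $\|L\|_{L^2\to L^2}\lesssim1$ by induction on the number $l$ of frozen functions which differ from $1$. By the linear case it suffices to bound $\|L1_P\|_{2,P}$, since $L^*$ is an operator of the same type.

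If $l=0$, then \eqref{eq:local} gives $L1_P=T^{j*}[1_P]+O(\vartheta_P)$ on $P$ for some $j$. If $l\ge1$, let $g\ne1$ be one of the frozen functions. Two applications of \eqref{eq:local} give $L1_P=L'(1_Pg)+O(\vartheta_P)$ on $P$. Here $L'$ has its input in the place of $g$, and the constant $1$ in the place of the input of $L$. The induction hypothesis applies to $L'$.

The $L^p$ bounds for $L$ follow from the $L^2$ bound by the non-homogeneous Calder\'on--Zygmund theorem \cite{NTV1}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\varepsilon>0$ and replace $K$ by $K\psi(d/\varepsilon)$. The new kernel is bounded, and it is standard uniformly in $\varepsilon$. Let $T$ be its operator. By \eqref{eq:shell}, $T^{j*}$ and the original $T^{j*}_\varepsilon$ differ by at most $C\prod_iM_\mu g_i$, where $M_\mu$ is the centred maximal operator. So it suffices to bound $T$, and for large $\lambda$ we have
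\begin{equation}\label{eq:test2}
\mu(\{x\in Q\colon|T^{j*}[b_Q](x)|>\lambda\})\lesssim\lambda^{-s}\mu(2Q).
\end{equation}
Fix a tree as in Lemma \ref{lem:cells}.

\emph{Step 1: test functions on cells.} We claim that for every $\eta>0$ and every cell $P$ there is $f\colon P\to\Omega$ with
\begin{equation}\label{eq:celltest}
\mu(\{x\in P\colon\max_j|T^{j*}[f](x)|>C_\eta\})\le\eta\mu(P),
\end{equation}
where $C_\eta$ does not depend on $P$, on the tree or on $\varepsilon$.

Let $\tau$ be small, and take a grid of cubes of side length $r_P/(4\sqrt n)$. By averaging over translations, we can arrange that the points of $P$ within distance $\tau r_P$ of the faces of the grid have measure $O(\tau\mu(P))$. For each grid cube $Q$ meeting $P$ choose a concentric cube $Q'$ with $t_0$-small boundary and $Q\subset Q'\subset1.1Q$, see \cite[Lemma 9.43]{To}. Put $f=b_{Q'}$ on $Q\cap P$.

Suppose that $x\in Q\cap P$ is at distance more than $\tau r_P$ from $\partial Q$ and from $W\setminus P$. Then $f=b_{Q'}$ on $W\cap B(x,\tau r_P)$, so \eqref{eq:shell} gives $|T^{j*}[f](x)-T^{j*}[b_{Q'}](x)|\lesssim\log(1/\tau)$. By \eqref{eq:D1} we have $\sum_Q\mu(2Q')\lesssim\mu(P)$. Thus \eqref{eq:celltest} follows from \eqref{eq:D2} and \eqref{eq:test2}.

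\emph{Step 2: the symmetric part.} Let $U$ be the operator whose kernel is the average of $K$ over all permutations of the variables. Then $U[f]=\frac1{k+1}\sum_jT^{j*}[f]$. By \eqref{eq:celltest}, Lemma \ref{lem:sym} and Chebyshev's inequality, the sequence $(a_t)$ of $U$ satisfies \eqref{eq:modeltest} on $P_0$ with the normalised measure. Proposition \ref{prop:model} and \eqref{eq:V} give
\begin{equation}\label{eq:average}
\Big\|\sum_{j=0}^kT^{j*}[1_P]\Big\|_{2,P}\lesssim1\qquad\text{for all cells }P.
\end{equation}

\emph{Step 3: the individual adjoints.} Let $N$ be as in Lemma \ref{lem:T1}. It is finite, because the kernel is bounded. For $f$ as in \eqref{eq:celltest} that lemma gives $\|T^{j*}[f]\|_{6,P}\lesssim1+N$. Hence
$$
\|T^{j*}[f]\|_{3,P}\le C_\eta+C\eta^{1/6}(1+N).
$$
Combining this with Lemma \ref{lem:anti} and \eqref{eq:average}, we get $N\lesssim1+C_\eta+\eta^{1/6}N$. Taking $\eta$ small, we conclude that $N\lesssim1$.

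\emph{Step 4: conclusion.} The root $P_0$ can be chosen to contain almost all of any bounded set. So Lemma \ref{lem:T1} shows that $T$ maps into $L^r(\mu)$ when one entry is in $L^r(\mu)$ and the others are bounded. Multilinear complex interpolation gives the stated range. The same bounds hold for the adjoints. For $k=2$ they imply $\int_Q|T^{j*}_\varepsilon[1_Q]|\,d\mu\lesssim\mu(Q)$ for all $Q$, $j$ and $\varepsilon$. By \cite[Corollary 1.2]{MV}, applied with $b_1=b_2=b_3=1$, these conditions give the assertion about $T_\sharp$.
\end{proof}

\section{Sharpness of the angle for martingales}\label{sec:game}

We turn to Theorem \ref{thm:sharp}, and first prove its martingale version.

\begin{proposition}\label{prop:game}
Let $k\ge2$ and $\theta_0:=\pi/(2k)<\theta<\pi/2$. There are independent finitely valued random variables $\xi_1,\xi_2,\dots$, generating a filtration $(\calF_t)$, an adapted sequence with $|a_t|\le1$, and a compact set $\Omega\subset\{z\ne0\colon|\arg z|\le\theta\}$, such that the following holds.
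\begin{enumerate}[\upshape(i)]
\item For every $t$ there is an $\Omega$-valued $f$ with $E_t|\sum_{t<u\le t'}a_uf_u^k|^s\le C_s$ for all $t'\ge t$ and $0<s<\infty$.
\item For every $N$ there are $t<t'$ and an atom of $\calF_t$ on which $|\sum_{t<u\le t'}a_u|\ge N/2$ with conditional probability at least $1/2$.
\end{enumerate}
\end{proposition}

\subsection*{Particles, splits and shifts}
We build the coefficients and all the test martingales together, one step at a time. A test martingale is recorded as a \emph{particle} $(f,\lambda)$. Here $f$ is its present value, and $\lambda f^k$ is the sum $\sum a_uf_u^k$ accumulated since it was started. At every time a new particle $(1,0)$ is born. A step consists of the following two operations, in this order, either of which may be trivial.
\begin{itemize}
\item A \emph{split}. We choose a finite probability space and, for each particle, a non-vanishing random variable $F$ on it with $\E F=1$. The particle becomes $(fF,\lambda F^{-k})$.
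\item A \emph{shift} by the next coefficient $a$, where $|a|\le1$. Each particle becomes $(f,\lambda+a)$.
\end{itemize}
All choices may depend on the past. Particles which are not mentioned in a split take $F=1$. A long shift is carried out along a segment in several steps.

To \emph{split at $w$} means to shift by $w$, split, and shift by $-w$. Its effect is
\begin{equation}\label{eq:splitat}
(f,\lambda)\mapsto\big(fF,\,(\lambda+w)F^{-k}-w\big).
\end{equation}
Particles with $F=1$ are unchanged. The particles born during this operation end up at $(1,\lambda)$ with $|\lambda|\le|w|$.

Our task is to bring all the numbers $\lambda$ into the unit disc again and again, while all the values $f$ stay in a fixed compact set. We use three procedures. Put $\gamma=(\theta-\theta_0)/6$.

\subsection*{Reducing $\lambda$ at the cost of changing $|f|$}
This is where $k\ge2$ is needed.

\begin{lemma}\label{lem:reduce}
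For every $\epsilon>0$ there is $L=L(k,\gamma,\epsilon)$ with the following property. Suppose that each particle either has $\lambda=0$, or is of the form $(1,\lambda)$ with $|\lambda|\le\rho$. In finitely many steps we can achieve $|\lambda|\le\epsilon\rho$ for all particles. Those with $\lambda=0$ are left unchanged. All the others, including those born on the way, satisfy $|\arg f|\le2\gamma$ and $|\log|f||\le L$ throughout.
\end{lemma}

\begin{proof}
Consider one particle with $f>0$ and $\lambda\ne0$. Split at $0$ with the equally likely values $F=1\pm i\tan\gamma$. This multiplies $|\lambda|$ by $\cos^k\gamma$. By symmetry we may assume that now $\arg f=\gamma$.

Let $M$ be a large integer, and choose $z$ with $\arg z=\gamma$ and $\arg(2-z)=-\gamma/M$. Then $|z|=O(1/M)$. Split at $w=-\lambda/(1-z^k)$ with the equally likely values $F=z$ and $F=2-z$. Notice that $\lambda+w=wz^k$. If $F=z$, the new $\lambda$ is $0$ and we stop. If $F=2-z$, the argument of $f$ decreases by $\gamma/M$, and the new $\lambda$ is $w(z^k(2-z)^{-k}-1)$. Both this number and $w$ have modulus at most $(1+O(M^{-k}))|\lambda|$. We repeat this at most $M$ times.

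Since $k\ge2$, we can fix $M$ so that $c:=(1+O(M^{-k}))^M\cos^k\gamma<1$. At the end either $\lambda=0$, or $f>0$ and $|\lambda|$ is at most $c$ times its original value. The particles born on the way obey the same bound. Throughout, $|\arg f|\le2\gamma$, and $|f|$ changes by a bounded factor.

Treating the given particles one after another, we replace $\rho$ by $c\rho$. We repeat this for all the particles which still have $\lambda\ne0$, until the bound is $\epsilon\rho$. Each particle is treated at most $O(1+|\log\epsilon|)$ times.
\end{proof}

The number $\epsilon$ will be chosen at the end. With the corresponding $L$ we define the \emph{margin} of $f=e^{x+iy}$ by
$$
\mar f=\min(L+\theta-|x|,\ \theta-|y|),\qquad\text{and we set}\qquad\Omega=\{f\colon\mar f\ge0\}.
$$
It is important that the constants in the next two lemmas do not depend on $L$.

We say that a family of particles is \emph{in state $(\delta,R)$} if each of its members satisfies
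$$
|\lambda|\le\gamma R\qquad\text{and}\qquad\mar f\ge\delta+|\lambda|/R.
$$
Let $\kappa=\kappa(k,\gamma)>0$ be small and let $H=\kappa^{-2}$.

\subsection*{A doubling step}
Here one toss of a coin either makes all the numbers $\lambda$ in the family zero, or improves the common lower bound for the margins.

\begin{lemma}\label{lem:double}
Let a family be in state $(\delta,R)$ with $0<\delta\le\theta_0+2\gamma$. After two splits at points $|w|\le HR$, during which the values $f$ stay in $\Omega$, one of the following holds.
\begin{enumerate}[\upshape(a)]
\item Every member has $\lambda=0$ and $\mar f\ge\delta/2$.
\item The family is in state $((1+\kappa/2)\delta,HR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implicit constants in this proof depend only on $k$. For each member let $v\in\C$ be the vector which moves both coordinates of $\log f$ towards $0$ by $\kappa\delta$, or to $0$ if that is nearer. Then $|v|\le2\kappa\delta$, and
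\begin{equation}\label{eq:inward}
\mar(fe^v)\ge\min(\mar f+\kappa\delta,\theta)\ge(1+\kappa)\delta+|\lambda|/R.
\end{equation}
Put $\mathcal E=\kappa^2\delta+\kappa|\lambda|/R$.

First split at $HR$ with $F_1=1+\sigma\kappa v$, where $\sigma=\pm1$ is one fair sign common to all the members. By \eqref{eq:splitat}, $\lambda$ becomes
$$
\lambda_1=-k\sigma Rv/\kappa+O(|\lambda|+R|v|^2).
$$
Next split at $w=\sigma R/\kappa$. We have $\lambda_1/w=-kv+O(\mathcal E)$, and so
$$
F_2:=(1+\lambda_1/w)^{1/k}=1-v+O(\mathcal E).
$$
According to a second fair coin, either all the members use $F_2$, or all of them use $2-F_2$. Notice that $F_1=1+O(\mathcal E)$.

In the first case the new $\lambda$ is $0$, and $\log f$ has changed in total by $-v+O(\mathcal E)$. This gives (a) for small $\kappa$. In the second case $\log f$ has changed by $v+O(\mathcal E)$. The new value of $\lambda$ is $\lambda_2=w(F_2^k(2-F_2)^{-k}-1)$, so that $|\lambda_2|/(HR)=O(\kappa|F_2-1|)=O(\mathcal E)$. By \eqref{eq:inward} the new margin is at least
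$$
(1+\kappa)\delta+|\lambda|/R-O(\mathcal E)\ge(1+\kappa/2)\delta+|\lambda_2|/(HR).
$$
Also $|\lambda_2|\le\gamma HR$ for small $\kappa$. This is (b).
\end{proof}

\subsection*{Merging}
This is where $\theta>\theta_0$ is needed.

\begin{lemma}\label{lem:merge}
Let a family be in state $(\delta,R)$ with $\delta\ge\theta_0+2\gamma$. Using shifts of total length $O(HR)$, we can bring all its members to $\lambda=0$ with $\mar f\ge\gamma$.
\end{lemma}

\begin{proof}
Let $w=HR$. For each member put $\zeta=(1+\lambda/w)^{-1/k}-1$, so that $|\zeta|\le\kappa^2$. Take a fair coin and an independent variable $Y$, uniform on $[-1,1]$. According to the coin, set
$$
\zeta'=2\kappa^2\sgn(\kappa^{-2}\Re\zeta-Y)\qquad\text{or}\qquad\zeta'=2i\kappa^2\sgn(\kappa^{-2}\Im\zeta-Y).
$$
Then $\E\zeta'=\zeta$. There are only finitely many joint outcomes, because the family is finite. Split at $w$ with $F=(1+\zeta')/(1+\zeta)$. This changes the margins by at most $\gamma$, and the new $\lambda$ is $w(1+\zeta')^{-k}-w$. So in each outcome the members have at most two different values of $\lambda$. After a shift these values are $\pm\Lambda$.

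Now split with a common fair sign $\sigma$. The members at $\pm\Lambda$ use $F=1\pm i\sigma\tan\theta_0$. Since $k\theta_0=\pi/2$, we have $F^k=\pm i\sigma\cos^{-k}\theta_0$. Hence all the members arrive at the same point $\lambda=-i\sigma\Lambda\cos^k\theta_0$, and we shift it to $0$. The last split lowers the margins by at most $\max(\theta_0,-\log\cos\theta_0)=\theta_0$.
\end{proof}

\subsection*{Synthesis}
\begin{proof}[Proof of Proposition \ref{prop:game}]
\emph{Step 1: one round.} Let $0<\delta\le\gamma$. We say that we are in \emph{position $(\delta,\rho)$} if each particle either has $\lambda=0$ and $\mar f\ge\delta$, or is of the form $(1,\lambda)$ with $|\lambda|\le\rho$.

From such a position we first apply Lemma \ref{lem:reduce}. After that, the family of all the existing particles is in state $(\delta,R)$ with $R=\epsilon\rho/\gamma$. We apply Lemma \ref{lem:double} to this family repeatedly, until case (a) occurs or the first parameter exceeds $\theta_0+2\gamma$. In the latter event we finish with Lemma \ref{lem:merge}. The particles born in the meantime keep $f=1$.

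Suppose that case (b) occurred $l$ times. Then $(1+\kappa/2)^l\delta\le2$, and we are in position $(\delta',\rho')$ with
$$
\delta'=\frac\gamma2(1+\kappa/2)^l\delta,\qquad\rho'=CH^{l+1}\frac{\epsilon\rho}\gamma.
$$
Define $p$ by $(1+\kappa/2)^p=H$. Then
$$
\frac{\rho'}{\delta'^p}=\frac{CH}\gamma\Big(\frac2\gamma\Big)^p\epsilon\,\frac\rho{\delta^p}.
$$
The factor in front of $\epsilon$ depends only on $k$ and $\gamma$. We now fix $\epsilon$, and with it $L$ and $\Omega$, so that $\rho/\delta^p$ is at least halved in every outcome. Since $\rho\le\rho/\delta^p$, finitely many rounds lead from any position to one with $\rho\le1$.

\emph{Step 2: blocks.} For $N=1,2,\dots$ the $N$th block is as follows. We shift $N$ times by $1$ and then $N$ times by $-1$, which gives a position with $\rho=N$. Then we play rounds until $\rho\le1$. There are finitely many possible histories, so by adding trivial steps we may assume that the block has a fixed number $J=J(N)$ of steps. At the end of every block, the accumulated sum $\lambda f^k$ of every particle is $O(1)$.

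\emph{Step 3: random delays.} We still have to make the sums small, with high probability, at each fixed time inside a block. To this end we perform the steps of a block at random times $\tau_1<\dots<\tau_J$, and let nothing happen in between. The time $\tau_1$ is deterministic and later than every possible end of the previous block. At time $\tau_l$ we also draw an independent integer $G_l$, uniform on $\{1,\dots,2^J\}$, and put
$$
\tau_{l+1}=\tau_l+G_lD_l,\qquad D_l=(2^J+1)^{J-l}.
$$
Then $\tau_J<\tau_{l+1}+D_l$. At each time there are finitely many histories and finitely many outcomes. So the process can be generated by independent finitely valued variables $\xi_t$.

To prove (i), fix $t$, and take the particle born after the last step performed by time $t$. Its values form a martingale in $\Omega$, and we let $f$ be the limit. Given $t'>t$, consider the last block which has begun by time $t'$. If it has ended by time $t$, the sum in (i) is zero. Otherwise let $l$ be its first step after time $t$. The accumulated sum is $O(1)$ before this step and at the end of the block, and it is $O(J)$ in between. So at time $t'$ it is $O(1)$ unless $\tau_{l+1}\le t'<\tau_J$. That event forces $G_l=\lfloor(t'-\tau_l)/D_l\rfloor$. Since $l$ and $\tau_l$ are known at time $t$, its conditional probability is at most $2^{-J}$. Now (i) follows from $\sup_JJ^s2^{-J}<\infty$.

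To prove (ii), let $X$ be the sum of the shifts in the $N$th block after its first $2N$ steps. Its conditional law is the same after step $N$ as after step $2N$. The sums of the remaining shifts of the block are $X-N$ and $X$, respectively. One of the two has modulus at least $N/2$ with probability at least $1/2$. We take for $t'$ the latest possible end of the block.
\end{proof}

\section{From martingales to singular integrals}\label{sec:line}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We apply Proposition \ref{prop:game} with an angle strictly between $\pi/(2k)$ and $\min(\theta,\pi/2)$.

\emph{Step 1: the kernel.} For each $t$ choose an integer $B_t\ge2$, and label the residues modulo $B_t$ by the values of $\xi_t$. We do this so that the frequency of each value equals its probability up to a factor in $[1-4^{-t},1+4^{-t}]$. Put
$$
\ell_0=1,\qquad \ell_{t+1}=4^{-t}\ell_t/B_{t+1},\qquad r_t=2^{-t}\ell_t,
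$$
and let $\xi_t(x)$ be the label of $\lfloor x/\ell_t\rfloor$. In this way every function of $(\xi_1,\xi_2,\dots)$ becomes a function on $\R$. We shall use two properties.
\begin{itemize}
\item The functions $\xi_1,\dots,\xi_t$ are constant on the intervals of the grid $\ell_t\Z$.
\item The sequence $(\xi_u)_{u>t}$ has period $4^{-t}\ell_t=2^{-t}r_t$. Its law on a period has a density with respect to the original law, and this density lies in $[1/2,2]$ and equals $1+O(4^{-t})$.
\end{itemize}

Let $\phi$ be smooth, even and supported in $[-1,1]$, with $\int\phi=1$. Put $\phi_u=r_u^{-1}\phi(\cdot/r_u)$, and define
$$
K(\bx)=\sum_{u\ge1}\int_\R a_u(y)\prod_{j=0}^k\phi_u(y-x_j)\,dy.
$$
The $u$th term is symmetric and supported in $\{d\le2r_u\}$. It is $O(r_u^{-k})$, and its gradient is $O(r_u^{-k-1})$. Hence $K$ is a symmetric standard kernel with $m=\alpha=1$.

For a bounded function $b$, truncation at $\varepsilon$ removes the $u$th term if $2r_u\le\varepsilon$. Otherwise it changes the contribution of that term by $O((\varepsilon/r_u)^k)$. Thus
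\begin{equation}\label{eq:trunc}
T_\varepsilon[b]=\sum_{u\le t'}\phi_u*\big(a_u(\phi_u*b)^k\big)+O(1),
\end{equation}
where $t'$ is the last index with $2r_{t'}>\varepsilon$, or $0$ if there is none.

\emph{Step 2: the testing conditions.} Given an interval $Q$, let $t\ge1$ be the first index with $\ell_t\le|Q|$. Let $f$ be given by Proposition \ref{prop:game}(i) for this $t$, and put $b_Q=1_Qf$. We write $f_u$ for the conditional expectations of $f$ with respect to the original law.

The $u$th term in \eqref{eq:trunc} is $O(\min(1,|Q|/r_u))$, and $r_u>|Q|$ for $u\le t-2$. So the terms with $u\le t$ have sum $O(1)$.

Let $u>t$, and suppose that $x\in Q$ is at distance more than $2r_u$ from $\partial Q\cup\ell_u\Z$. On $[x-2r_u,x+2r_u]$ the function $a_u$ is constant, and $b_Q$ has period $2^{-u}r_u$ and mean $f_u(x)+O(4^{-u})$. The $u$th term therefore equals $a_u(x)f_u(x)^k+O(2^{-u})$. The remaining points of $Q$ have measure $O(2^{-u}|Q|)$, and there the term is $O(1)$. Summing over $u$, we obtain
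\begin{equation}\label{eq:transfer}
\Big\|T_\varepsilon[b_Q]-\sum_{t<u\le t'}a_uf_u^k\Big\|_{s,Q}\lesssim_s1,\qquad1\le s<\infty.
\end{equation}
The interval $Q$ is covered by intervals of the grid $\ell_t\Z$ of total length at most $3|Q|$. So \eqref{eq:transfer} and Proposition \ref{prop:game}(i) give $\|T_\varepsilon[b_Q]\|_{s,Q}\lesssim_s1$.

\emph{Step 3: unboundedness.} Take $t$, $t'$ and the atom from Proposition \ref{prop:game}(ii). Let $Q$ be an interval of the grid $\ell_t\Z$ which corresponds to this atom, and let $\varepsilon=r_{t'}$. The proof of \eqref{eq:transfer} also applies to $f=1$. It shows that $|T_\varepsilon[1_Q]|\ge N/2-C$ on a subset of $Q$ of measure at least $|Q|/8$. Since $N$ is arbitrary, the operators $T_\varepsilon$ are not uniformly bounded for any exponents.
\end{proof}

\section{Briefly about different test functions}

Theorem \ref{thm:main} uses the same function in all the entries. Suppose instead that each adjoint may be tested on its own tuple $(b_Q^1,\dots,b_Q^k)$. Then no sector is small enough: for $k\ge2$ and every $\theta>0$, Theorem \ref{thm:sharp} holds with $T_\varepsilon(b_Q^1,b_Q^2,1_Q,\dots,1_Q)$ in place of $T_\varepsilon[b_Q]$.

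To see this, let a particle carry two martingales. A split now multiplies them by $F_1$ and $F_2$, and divides $\lambda$ by $F_1F_2$. Fix $0<\gamma<\min(\theta,\pi/2)$ and $\cos\gamma<c<1$. Given a particle at $\lambda$, split at $0$ with $(F_1,F_2)=(1\pm i\tan\gamma,1\mp i\tan\gamma)$. This takes it to $\lambda\cos^2\gamma$. Then split at $w=-\lambda c^{-2}\cos^2\gamma$ with $(F_1,F_2)=(1\pm c,1\mp c)$. This takes it to $0$ in both outcomes, and it never has to be moved again. Treating all the particles in this way replaces $\rho$ by $\rho c^{-2}\cos^2\gamma$. We use this as the round in the proof of Proposition \ref{prop:game}. The rest of that proof and Section \ref{sec:line} are unchanged.

There is an intermediate formulation, the one closest to \cite{MV}, in which a single tuple $(b_Q^0,\dots,b_Q^k)$ serves all the adjoints. Theorem \ref{thm:sharp} shows that it fails for $\theta>\pi/(2k)$. For smaller angles we have proved it only when the functions in the tuple coincide, and we leave the general case open.

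\end{document}
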